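\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\perf}{perf}
\newcommand{\op}{{\rm op}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Qf}{Q^{\rm f}}
\newcommand{\KP}[1]{\mathbf{K}_{\rm ac}(#1\mbox{-}{\rm Proj})}
\newcommand{\KI}[1]{\mathbf{K}_{\rm ac}(#1\mbox{-}{\rm Inj})}
\newcommand{\GP}[1]{#1\mbox{-}\underline{\rm GProj}}
\newcommand{\GI}[1]{#1\mbox{-}\overline{\rm GInj}}

\begin{document}
\title[Homotopy categories for arbitrary rings and quivers]{Homotopy categories over arbitrary rings and Leavitt path algebras of arbitrary quivers}
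\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every ring, we prove that the homotopy categories of acyclic complexes of projective and of injective modules are stable categories of Gorenstein projective and of Gorenstein injective modules over explicit rings. For the algebra with radical square zero of an arbitrary quiver, these rings can be chosen as trivial extensions coming from a Leavitt path algebra, and the homotopy categories are explicit subcategories of its derived categories. We determine their compact objects and the quivers for which they are compactly generated. This extends a theorem of Chen and Yang on finite quivers without sinks or sources. An example shows that, unlike in their theorem, Gorenstein injective modules cannot in general be replaced by Gorenstein projective ones.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and let $Q$ be a quiver, with any number of vertices and arrows. We write $J$ for the arrow ideal of the path algebra $kQ$, and $L(Q)=\bigoplus_{n\in\Z}L(Q)^n$ for the Leavitt path algebra. The latter gives two trivial extensions $\Lambda^{\pm}(Q)=L(Q)^0\ltimes L(Q)^{\pm1}$.

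For a ring $A$, let $\KI{A}$ and $\KP{A}$ be the homotopy categories of acyclic complexes of injective and of projective modules. The stable categories of Gorenstein injective and of Gorenstein projective modules are written $\GI{A}$ and $\GP{A}$. Chen and Yang \cite{CY} proved that, if $Q$ is finite and has neither sinks nor sources, then
\begin{align}
\KI{kQ/J^2}&\simeq \D(L(Q)^\op)\simeq \GP{\Lambda^+(Q)},\label{eq:CY1}\\
\KP{kQ^\op/J^2}&\simeq \D(L(Q))\simeq \GP{\Lambda^-(Q)}.\label{eq:CY2}
\end{align}
In these formulas $L(Q)$ is a differential graded (dg) algebra with zero differential.

Later work has kept a finiteness hypothesis. Li \cite{Li1,Li2} found explicit compact generators for these categories, and Kalck and Yang \cite[Section 8]{KY} gave another approach to their compact objects. Bouhada \cite{Bo} treated singularity categories for locally finite quivers. Chen and Wang described the singularity category of any finite-dimensional algebra given by a quiver with relations through a dg Leavitt path algebra \cite{CW24}. For an artinian ring that is finite over a semisimple subring, they realized it as the stable module category of an FC ring \cite{CW25}. Without finiteness new phenomena occur. For one vertex with infinitely many loops, the homotopy category of all complexes of projective $kQ/J^2$-modules is not compactly generated \cite[Example 7.16]{Ne}; compare \cite[Section 6]{St}.

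We remove all hypotheses on $Q$, and we extend the equivalences between the outer terms to all rings. The statement needs three definitions.

A graded left $L(Q)$-module $M$ is \emph{discrete} if, for every vertex $i$, the arrows induce a bijection $e_iM\to\bigoplus_{s(\alpha)=i}e_{t(\alpha)}M$. A graded right module $M$ is \emph{complete} if, for every $i$, the ghost arrows induce a bijection $Me_i\to\prod_{s(\alpha)=i}Me_{t(\alpha)}$. These are the two natural ways to impose the Cuntz--Krieger relation at sinks and infinite emitters; at the other vertices they hold automatically. Let $\D_{\rm dis}(L(Q))$ and $\D_{\rm cpl}(L(Q)^\op)$ be the full subcategories of the derived categories formed by the dg modules with discrete and with complete cohomology.

The quiver $Q^\sharp$ is obtained from $Q$ by attaching a head $\cdots\to i_2\to i_1\to i$ to each source $i$.

A vertex is \emph{live} if an infinite path starts at it. Let $\Qf$ be the full subquiver on those live vertices $i$ such that, for each $n$, only finitely many paths of length $n$ lead from $i$ to live vertices. Every vertex of $\Qf$ emits a finite, nonzero number of arrows of $\Qf$.

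\vskip 5pt
\noindent{\bf Main Theorem.}
{\itshape
\begin{enumerate}
\item[(I)] For every unital ring $A$, there are a unital ring $\Lambda$ and an idempotent $e$ with $e\Lambda e=A$ such that multiplication by $e$ on complete resolutions gives triangle equivalences
$$\GI{\Lambda^\op}\stackrel{\sim}\longrightarrow\KI{A^\op},\qquad \GP{\Lambda}\stackrel{\sim}\longrightarrow\KP{A}.$$
\item[(II)] For every quiver $Q$, there are triangle equivalences
\begin{align*}
\KI{kQ/J^2}&\simeq \D_{\rm cpl}(L(Q)^\op)\simeq \GI{\Lambda^+(Q^\sharp)},\\
\KP{kQ^\op/J^2}&\simeq \D_{\rm dis}(L(Q))\simeq \GP{\Lambda^-(Q^\sharp)}.
\end{align*}
\item[(III)] The subcategories of compact objects in {\rm (II)} are triangle equivalent to $\perf(L(\Qf)^\op)$ and $\perf(L(\Qf))$. Each of the two categories is compactly generated if and only if every infinite path of $Q$ meets $\Qf$. In that case they are equivalent to $\D(L(\Qf)^\op)$ and $\D(L(\Qf))$.
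\item[(IV)] There is a unital $k$-algebra $A$ such that $\KI{A}$ is not triangle equivalent to $\GP{\Lambda}$ for any ring $\Lambda$.
\end{enumerate}}
\vskip 5pt

We make three comments. (1) If $Q$ is finite without sinks or sources, then $Q^\sharp=\Qf=Q$ and the conditions on cohomology are empty. So (II) becomes \eqref{eq:CY1} and \eqref{eq:CY2}, because the two stable categories of $\Lambda^+(Q)$ agree in this case; compare \cite{Gi10}. (2) Our formulas differ from those of \cite{CY} in using subcategories of the derived categories and Gorenstein injective modules. Parts (III) and (IV) show that both changes are needed in general. In particular, when the condition in (III) fails, the homotopy categories are not the derived category of any dg algebra. We do not know whether the algebra in (IV) can be taken of the form $kQ/J^2$. (3) The ring in (I) is an infinite triangular matrix ring. Its injective right modules are of flat dimension at most one. We impose no such condition on left modules, and this is what lets us dispense with coherence.

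Section 2 gives criteria for total acyclicity and for a restriction functor to be an equivalence. Section 3 applies them to triangular rings. Section 4 describes the homotopy categories by means of Leavitt path algebras, and Section 5 treats the trivial extensions. The compact objects are found in Section 6, and the example for (IV) is built in Section 7. Section 8 assembles the proof.

A ring $\Gamma$ need not be unital, but it comes with orthogonal idempotents $e_i$ such that $\Gamma=\bigoplus_{i,j}e_i\Gamma e_j$. Modules are unitary, and a module of homomorphisms out of a bimodule is replaced by its unitary part. Right modules are identified with $\Gamma^\op$-modules, and likewise for dg modules.

\section{Total acyclicity and restriction functors}

This section contains the two general tools used for both (I) and (II).

\subsection{Acyclic complexes}
An acyclic complex $P$ of projective modules is \emph{totally acyclic} if $\Hom(P,Y)$ is acyclic for all projective $Y$. The definition for complexes of injective modules is dual. Taking cocycles identifies the homotopy categories of totally acyclic complexes with $\GP{\Gamma}$ and $\GI{\Gamma}$; see \cite[Proposition 7.2]{Kr05} and its dual. A complex $C$ of left modules is \emph{pure acyclic} if $N\otimes_\Gamma C$ is acyclic for all right modules $N$, or equivalently for all finitely presented ones.

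\begin{lem}\label{lem:known}
Let $\Gamma$ be a ring.
\begin{enumerate}
\item If $P$ is a complex of projective modules and $C$ is pure acyclic, then $\Hom_\Gamma(P,C)$ is acyclic. In particular, a pure acyclic complex of projective modules is contractible.
\item If $I$ is an acyclic complex of injective modules and $F$ is a flat module, then $\Hom_\Gamma(F,I)$ is acyclic.
\end{enumerate}
\end{lem}

\begin{proof}
For unital rings, (1) is proved in \cite{Em}, extending \cite{Ne}. Statement (2) says that the cocycles of $I$ are cotorsion, which is proved in \cite{BCE} and \cite[Corollary 5.9]{St}.

In general, pass to the unitalization $\Gamma^1$. Projective modules, flat modules and pure acyclic complexes over $\Gamma$ remain so over $\Gamma^1$. On right modules, the functor $M\mapsto\widehat M=\prod_iMe_i$ is exact and right adjoint to the exact functor $N\mapsto N\Gamma$. Hence $\widehat I$ is an acyclic complex of injective $\Gamma^1$-modules, and $\Hom_{\Gamma^1}(F,\widehat I)=\Hom_\Gamma(F,I)$.
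\end{proof}

We often use that the limit of a sequence of surjections between acyclic complexes of abelian groups is acyclic. Call a class of right modules \emph{closed} if it contains the flat modules, has the two-out-of-three property for short exact sequences, and is stable under unions of countable ascending chains. For $P\in\KP{\Gamma}$ and $I\in\KI{\Gamma^\op}$, the classes
\begin{equation}\label{eq:classes}
\{N\mid N\otimes_\Gamma P\text{ is acyclic}\},\qquad \{N\mid \Hom_\Gamma(N,I)\text{ is acyclic}\}
\end{equation}
are closed. If the first contains all modules, then $P$ is contractible by Lemma \ref{lem:known}(1). If the second does, then $I$ is contractible, as one sees by taking for $N$ the cocycles of $I$.

A ring is \emph{right IF} if its injective right modules are flat \cite{Co}. A module is flat precisely when every map to it from a finitely presented module factors through a finitely generated projective module. Thus a ring is right IF if and only if each finitely presented right module embeds in a finitely generated projective module. The next result is essentially known; compare \cite{ET,WLHZ}.

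\begin{prop}\label{prop:IF}
Let $\Gamma$ be right IF. Then all objects of $\KP{\Gamma}$ and of $\KI{\Gamma^\op}$ are totally acyclic.
\end{prop}

\begin{proof}
The injective case is Lemma \ref{lem:known}(2).

For each finitely presented right module $N$, fix an embedding $\iota_N$ into a finitely generated projective module. Let $\mathcal Y$ be the class of left modules $Y$ for which all maps $\iota_N\otimes Y$ are injective. It contains the projective modules, and it is stable under pure quotients by the snake lemma. Write $Y^+$ for the character module. Since $N\otimes Y^{++}\simeq(N\otimes Y)^{++}$ for finitely presented $N$, the class is stable under $Y\mapsto Y^{++}$.

If $Y\in\mathcal Y$, every map $N\to Y^+$ factors through $\iota_N$. So $Y^+$ is flat and $Y^{++}$ is injective. Iterating the pure embedding $Y\to Y^{++}$, we get an injective resolution $Y\to I$ whose cone is pure acyclic. For $P\in\KP{\Gamma}$, the complex $\Hom(P,I)$ is acyclic because $I$ is bounded below. By Lemma \ref{lem:known}(1), so is $\Hom(P,Y)$.
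\end{proof}

\subsection{Restriction functors}
Let $A\subseteq\Gamma$ be a subring whose given idempotents are among those of $\Gamma$. Write $e$ for their formal sum, so that $eM=\bigoplus_{e_i\in A}e_iM$.

\begin{prop}\label{prop:res}
Assume the following conditions.
\begin{enumerate}
\item[(a)] The left $A$-module $e\Gamma$ is projective.
\item[(b)] Either $e\Gamma e=A$, or $A$ is a $k$-algebra and $e\Gamma e$ is the union of $A$-subbimodules $A=X_0\subseteq X_1\subseteq\cdots$ with $X_n/X_{n-1}\simeq A\otimes_EN_n$. Here $E=\bigoplus_{e_i\in A}ke_i$, and each $N_n$ is an $E$-$A$-bimodule.
\item[(c)] An object $P\in\KP{\Gamma}$ is zero if $eP$ is contractible, and an object $I\in\KI{\Gamma^\op}$ is zero if $Ie$ is contractible.
\end{enumerate}
Then $P\mapsto eP$ and $I\mapsto Ie$ are triangle equivalences
$$\KP{\Gamma}\stackrel{\sim}\longrightarrow\KP{A},\qquad \KI{\Gamma^\op}\stackrel{\sim}\longrightarrow\KI{A^\op}.$$
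\end{prop}

\begin{proof}
Put $X=e\Gamma e/A$, which is a projective left $A$-module by (b). Denote by $\mathbf p$ and $\mathbf i$ homotopically projective and homotopically injective resolutions, chosen with projective and injective components.

By (a), the functor $e(-)$ has an exact right adjoint $\Hom_A(e\Gamma,-)$. So it preserves projective modules and homotopically projective complexes. The induced functor on acyclic complexes has a left adjoint, which sends $Y$ to the cone of $\mathbf p(\Gamma e\otimes_AY)\to\Gamma e\otimes_AY$. The cone of the unit at $Y$ is an extension of $e\mathbf p(\Gamma e\otimes_AY)[1]$ by $X\otimes_AY$.

The complex $X\otimes_AY$ has a degreewise split exhaustive filtration with factors $A\otimes_E(N_n\otimes_AY)$. These are homotopically projective because $E$ is semisimple. Thus the cone of the unit is homotopically projective. It is also acyclic, so the unit is invertible. Therefore $e(-)$ kills the cone of the counit, and (c) shows that the counit is invertible.

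The functor $(-)e$ has an exact left adjoint $-\otimes_Ae\Gamma$. So it preserves injective modules and homotopically injective complexes. On acyclic complexes its right adjoint sends $Y$ to the fibre of $\Hom_A(\Gamma e,Y)\to\mathbf i\Hom_A(\Gamma e,Y)$. The map $\Hom_A(e\Gamma e,Y)\to Y$ is surjective, and its kernel $\Hom_A(X,Y)$ has injective components. As before, it suffices to show that this kernel is homotopically injective.

If $C$ is an acyclic complex of right $A$-modules, then $C\otimes_AX$ has an exhaustive filtration with contractible factors $C\otimes_EN_n$. Hence $\Hom_A(C,\Hom_A(X,Y))=\Hom_A(C\otimes_AX,Y)$ is acyclic.
\end{proof}

\section{Triangular rings}

In this section we prove (I). The idea is that one-point extensions do not change singularity categories \cite{Ch11}, while infinitely many of them can make a ring right IF.

We say that $\Gamma$ is \emph{triangular over $A$} if its idempotents are divided into layers, with formal sums $\varepsilon_0,\varepsilon_1,\dots$, such that $\varepsilon_m\Gamma\varepsilon_n=0$ for $m<n$, $\varepsilon_0\Gamma\varepsilon_0=A$, and $\varepsilon_n\Gamma\varepsilon_n$ is right hereditary for $n\geq1$. Right $A$-modules are then the right $\Gamma$-modules concentrated in layer $0$.

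\begin{lem}\label{lem:tri}
Let $\Gamma$ be triangular over $A$. A closed class containing the right $A$-modules contains all right $\Gamma$-modules. Consequently, the conclusion of Proposition \ref{prop:res} holds with $e=\varepsilon_0$.
\end{lem}

\begin{proof}
A right module $M$ is the union of the submodules $M(\varepsilon_0+\cdots+\varepsilon_n)$. So it suffices to show, by induction on $n$, that the class contains the modules concentrated in layers at most $n$.

Let $n\geq1$ and $R=\varepsilon_n\Gamma\varepsilon_n$. A projective $R$-module $F$, placed in layer $n$, is a quotient of the projective module $F\otimes_R\varepsilon_n\Gamma$ by a module concentrated in lower layers. Hence $F$ belongs to the class. As $R$ is hereditary, so does every module concentrated in layer $n$. This gives the inductive step.

Conditions (a) and (b) hold since $e\Gamma=A$. For a right $A$-module $N$ we have $N\otimes_\Gamma P=N\otimes_AeP$ and $\Hom_\Gamma(N,I)=\Hom_A(N,Ie)$. Applying the first assertion to the classes \eqref{eq:classes} gives (c).
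\end{proof}

Let $A$ be a unital ring. Put $\Gamma_0=A$ and
$$\Gamma_{n+1}=\begin{pmatrix}\Gamma_n&0\\ N_n&\Z\end{pmatrix},$$
where $N_n$ is the direct sum of representatives of all finitely presented right $\Gamma_n$-modules. Let $\Gamma=\bigcup_n\Gamma_n$, let $\Lambda=\Gamma\oplus\Z1$ be its unitalization, and let $e=1_A$. If $A$ is a $k$-algebra, one may use $k$ in place of $\Z$.

\begin{thm}\label{thm:rings}
Multiplication by $e$ gives triangle equivalences $\KP{\Lambda}\simeq\KP{A}$ and $\KI{\Lambda^\op}\simeq\KI{A^\op}$. All objects of $\KP{\Lambda}$ and of $\KI{\Lambda^\op}$ are totally acyclic.
\end{thm}

\begin{proof}
The ring $\Gamma$ is triangular over $A$, and $(\varepsilon_0+\cdots+\varepsilon_n)\Gamma=\Gamma_n$. So a finitely presented right $\Gamma$-module is a finitely presented $\Gamma_n$-module for some $n$, and it embeds in $N_n\subseteq\varepsilon_{n+1}\Gamma$. Thus $\Gamma$ is right IF.

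The right $\Lambda$-module $\Z=\Lambda/\Gamma=\colim\Lambda/(\varepsilon_0+\cdots+\varepsilon_n)\Lambda$ is flat. Hence $M/M\Gamma$ has flat dimension at most one for every right $\Lambda$-module $M$. By Lemma \ref{lem:tri}, a closed class of $\Lambda$-modules containing the $A$-modules contains $M\Gamma$, and therefore $M$. Since $e\Lambda=A$, Proposition \ref{prop:res} applies and gives the equivalences.

If $M$ is injective, then $M\Gamma$ is injective over $\Gamma$, and so it is flat. Therefore $M$ belongs to every closed class. This proves total acyclicity in $\KI{\Lambda^\op}$.

Let $P\in\KP{\Lambda}$. The subcomplex $\Gamma P=\bigoplus_n\varepsilon_nP$ is an acyclic complex of projective modules. Its inclusion in $P$ becomes the identity after multiplication by $e$, so it is a homotopy equivalence. For projective $Y$, it follows that $\Hom_\Lambda(P,Y)$ is homotopy equivalent to $\Hom_\Gamma(\Gamma P,\Gamma Y)$. This is acyclic by Proposition \ref{prop:IF}.
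\end{proof}

\section{Leavitt path algebras of arbitrary quivers}

In this section we obtain the first equivalence in each line of (II). Compact generators need not exist, so we work directly with a dg bimodule.

\subsection{Discrete and complete modules}
We compose paths from right to left, as in \cite{CY}. The algebra $L=L(Q)$ is generated by the vertices $e_i$, the arrows $\alpha=e_{t(\alpha)}\alpha e_{s(\alpha)}$ of degree $1$, and the ghost arrows $\alpha^*=e_{s(\alpha)}\alpha^*e_{t(\alpha)}$ of degree $-1$. The relations are
$$\alpha\beta^*=\delta_{\alpha,\beta}e_{t(\alpha)},\qquad \sum_{s(\alpha)=i}\alpha^*\alpha=e_i,$$
the second being imposed only when $i$ emits a finite, nonzero number of arrows.

We use the following facts from \cite[Chapters 1 and 2]{AAS}. The algebra $L$ is spanned by the elements $p^*q$, where $p,q$ are paths with $t(p)=t(q)$. The paths are linearly independent, and so are the ghost paths. A nonzero graded ideal contains a vertex (the graded uniqueness theorem). Moreover, $L$ is graded von Neumann regular \cite{Ha}. Hence $L^0$ is von Neumann regular, and finitely presented graded $L$-modules are projective.

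Let $E$, $W$ and $T$ be the spans of the vertices, the ghost arrows and the ghost paths. Then $T$ is the tensor algebra of $W$ over $E$. Put
$$B=E\ltimes W=kQ^\op/J^2,$$
regarded as an ungraded algebra. Let $T_n\subseteq L$ be the span of the $p^*q$ with $q$ of length at most $n$. Then
\begin{equation}\label{eq:filt}
T_0=T,\qquad \bigcup_nT_n=L,\qquad T_nW\subseteq T_{n-1}\quad(n\geq1).
\end{equation}

For any graded left $L$-module $M$, the multiplication $W\otimes_EM\to M$ is injective, as one sees by applying arrows. It is bijective exactly when $M$ is discrete, that is, when every $m$ is a finite sum $\sum\alpha^*\alpha m$. Discrete modules are stable under submodules, quotients, extensions and direct sums.

A graded right module $M$ is complete exactly when the natural map $M\to\Hom_E(W,M)$ is bijective. Complete modules are stable under kernels, cokernels and extensions.

Conversely, a graded $E$-module with a bijection of either kind, in which $W$ has degree $-1$, is an $L$-module. In the first case, $\alpha m$ is the $\alpha$-component of the preimage of $m$. In the second case, $m\alpha$ is determined by $(m\alpha)\beta^*=\delta_{\alpha,\beta}me_{t(\alpha)}$.

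\subsection{A dg bimodule}
For a graded right $T$-module $X$, define a complex $U(X)$ of right $B$-modules by $U(X)^n=X^{n+1}u\oplus X^nv$, where $u,v$ are symbols, and
$$d(xu)=(-1)^{|x|}xv,\quad d(xv)=0,\qquad (xu)w=(xw)v,\quad (xv)w=0\quad(w\in W).$$
The algebra $E$ acts through $X$. Then $U=U(L)$ is a dg $L$-$B$-bimodule. For finite quivers it is, up to conventions, the complete resolution used in \cite[Section 5]{CY}; compare \cite{Li1,Li2}.

\begin{lem}\label{lem:U}
Let $P\in\KP{B}$ and $I\in\KI{B^\op}$. The inclusion $E\simeq Ev\subseteq U$ induces quasi-isomorphisms
$$E\otimes_BP\longrightarrow U\otimes_BP,\qquad \Hom_B(U,I)\longrightarrow\Hom_B(E,I).$$
\end{lem}

\begin{proof}
The complex $U/Ev$ is the union of the subcomplexes $U(T_n)/Ev$. The first of them is a bounded above complex of projective modules, with $T^{-r}\otimes_EB$ in degree $-r-1$ for $r\geq0$. The later factors $U(T_n/T_{n-1})$ are contractible, because $W$ annihilates $T_n/T_{n-1}$. So $-\otimes_BP$ and $\Hom_B(-,I)$ send all the factors, and hence $U/Ev$, to acyclic complexes.
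\end{proof}

For a discrete module $M$ put $P(M)=\Hom_L(U,M)$. For a complete module $M$ put $I(M)=M\otimes_LU=U(M)$.

\begin{lem}\label{lem:min}
Up to isomorphism, the objects of $\KP{B}$ are the complexes $P(M)$, and the objects of $\KI{B^\op}$ are the complexes $I(M)$.
\end{lem}

\begin{proof}
Evaluation at $v$ and $u$ identifies $P(M)^n$ with $M^n\oplus M^{n-1}$. We have $d(m,m')=(0,\pm m)$ and $w(m,m')=(0,\pm wm)$, with signs depending only on $n$. So $P(M)$ is acyclic, and discreteness gives $P(M)^n\simeq B\otimes_EM^n$. Likewise $I(M)$ is acyclic, and completeness gives $I(M)^n\simeq\Hom_E(B,M^n)$.

Since $E$ is semisimple and $W^2=0$, projective covers exist over $B$. The projective left modules are the $B\otimes_EN$, and the injective right modules are the $\Hom_E(B,N)$. After removing a contractible summand, a complex $P$ of projective modules satisfies $d(P)\subseteq WP$, and the differential of a complex $I$ of injective modules kills the socle; see \cite[Appendix B]{Kr05} and its dual.

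Put $M=P/WP$ in the first case and $M={\rm soc}\,I$ in the second. The differential then amounts to a family of maps
$$M^{n-1}\longrightarrow W\otimes_EM^n,\qquad\text{respectively}\qquad \Hom_E(W,M^n)\longrightarrow M^{n+1}.$$
The complex is acyclic exactly when these maps are bijective. Their inverses, with the signs above, make $M$ a discrete or a complete module with $P\simeq P(M)$ or $I\simeq I(M)$.
\end{proof}

\begin{thm}\label{thm:Leavitt}
There are triangle equivalences
$$U\otimes_B-\colon\KP{B}\stackrel{\sim}\longrightarrow\D_{\rm dis}(L),$$
$$\Hom_B(U,-)\colon\KI{B^\op}\stackrel{\sim}\longrightarrow\D_{\rm cpl}(L^\op).$$
Discrete modules have graded projective dimension at most one, and complete modules have graded injective dimension at most one. Every object of $\D_{\rm dis}(L)$ or $\D_{\rm cpl}(L^\op)$ is isomorphic to its cohomology.
\end{thm}

\begin{proof}
The subbimodule $Lv\subseteq U$ exhibits $U\otimes_BP$ as a graded-split extension of two shifts of $L\otimes_E(P/WP)$. So it is homotopically projective. Similarly, $\Hom_B(U,I)$ is a graded-split extension of two shifts of $\Hom_E(L,{\rm soc}\,I)$, and it is homotopically injective.

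The counit and the unit of the tensor--Hom adjunctions fit into composites
$$E\otimes_BP(M)\longrightarrow U\otimes_BP(M)\longrightarrow M,$$
$$M\longrightarrow\Hom_B(U,I(M))\longrightarrow\Hom_B(E,I(M)).$$
Both composites are bijective. By Lemma \ref{lem:U}, the counit and the unit are quasi-isomorphisms. Therefore the maps induced by our functors are the bijections
\begin{align*}
\Hom_{\K(B)}(P,P(M))&\simeq\Hom_{\K(L)}(U\otimes_BP,M)\\
&\simeq\Hom_{\D(L)}(U\otimes_BP,U\otimes_BP(M)),\\
\Hom_{\K(B^\op)}(I(M),I)&\simeq\Hom_{\K(L^\op)}(M,\Hom_B(U,I))\\
&\simeq\Hom_{\D(L^\op)}(\Hom_B(U,I(M)),\Hom_B(U,I)).
\end{align*}
By Lemma \ref{lem:min}, both functors are fully faithful. Their essential images consist of the objects isomorphic to discrete, respectively complete, modules.

The complex $P(M)/WP(M)$ has zero differential. So $U\otimes_BP(M)$ is the cone of a map $F_1\to F_0$ between graded projective modules, with $F_0=Lv\otimes_EM$. The counit is a quasi-isomorphism and maps $F_0$ onto $M$. Hence $F_1\to F_0$ is injective with cokernel $M$. Dually, $\Hom_B(U,I(M))$ yields a two-term injective resolution of a complete module $M$.

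Finally, let $X$ be a dg module and let $0\to F_1\to F_0\to H(X)\to0$ be a projective resolution. Lift $F_0\to H(X)$ to the cocycles of $X$. Its restriction to $F_1$ is null-homotopic, which gives a quasi-isomorphism from the cone of $F_1\to F_0$ to $X$. Thus $X\simeq H(X)$. The argument for injective dimension at most one is dual.
\end{proof}

If $M$ is discrete or $N$ is complete, the two-term resolutions give a natural isomorphism
\begin{equation}\label{eq:hom}
\Hom_{\D}(M,N)\simeq\Hom(M,N)\oplus\Ext^1(M,N(-1)),
\end{equation}
where the right side is computed in graded modules; compare \cite[Lemma 3.2]{CY}.

\section{Gorenstein modules over the trivial extensions}

We keep the notation of Section 4, and put $R=L^0$ and $\Lambda=\Lambda^-(Q)=R\ltimes L^{-1}$. The bimodule $L^{-1}$ need not be invertible, so the method of \cite[Section 5]{CY} does not apply. We use the inclusion $B\subseteq\Lambda$ instead.

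\begin{prop}\label{prop:Lambda}
Restriction of scalars gives triangle equivalences $\KP{\Lambda}\simeq\KP{B}$ and $\KI{\Lambda^\op}\simeq\KI{B^\op}$.
\end{prop}

\begin{proof}
We check the conditions of Proposition \ref{prop:res}. The multiplication $W\otimes_ER\to L^{-1}$ is bijective, so $\Lambda=B\otimes_ER$. This gives (a).

Put $R_n=R\cap T_n$. For $n\geq1$, \eqref{eq:filt} gives $R_nW\subseteq L^{-1}\cap T_{n-1}=WR_{n-1}$. So the $X_n=B\otimes_ER_n$ are subbimodules, $X_0=B$, and $X_n/X_{n-1}\simeq B\otimes_E(R_n/R_{n-1})$ with $W$ acting as zero on the right. This gives (b).

We have $E\otimes_B\Lambda=R$. Suppose that $P$, respectively $I$, is contractible over $B$. Then $R\otimes_\Lambda P$, respectively $\Hom_\Lambda(R,I)$, is an acyclic complex of projective, respectively injective, $R$-modules. Every $R$-module is flat. Using Lemma \ref{lem:known}(2) in the injective case, we see that the corresponding class in \eqref{eq:classes} contains all $R$-modules. Each $\Lambda$-module is an extension of two $R$-modules, and (c) follows.
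\end{proof}

\begin{prop}\label{prop:LambdaIF}
If $Q$ has no sources, then $\Lambda$ is right IF.
\end{prop}

\begin{proof}
An injective right $\Lambda$-module $Y$ is a summand of $\Hom_R(\Lambda,Y)=Y'\oplus Y$, where $Y'=\Hom_R(L^{-1},Y)$. The natural $\Lambda$-linear map $Y'\otimes_R\Lambda\to\Hom_R(\Lambda,Y)$ is the sum of the identity of $Y'$ and the evaluation $Y'\otimes_RL^{-1}\to Y$. Its source is flat, since $Y'$ is flat over $R$. So it suffices to show that the evaluation is bijective.

Given a vertex $j$, choose an arrow $\alpha$ ending at $j$, and let $f$ be the idempotent $\alpha^*\alpha\in R$. From $\alpha\alpha^*=e_j$ we get $L^{-1}e_j=R\alpha^*\simeq Rf$ and $fL^{-1}=\alpha^*R\simeq e_jR$. The $e_j$-component of the evaluation is the composite of the resulting bijections
$$Y'\otimes_RL^{-1}e_j\simeq Y'f\simeq\Hom_R(\alpha^*R,Y)\simeq Ye_j.$$
This proves the assertion.
\end{proof}

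\section{Compact objects}

In this section $\T$ denotes either $\D_{\rm dis}(L)$ or $\D_{\rm cpl}(L^\op)$. We find its compact objects by localizing along infinite paths.

\subsection{Stalks and coproducts}
To treat both cases together, we turn graded right modules into graded left modules by the involution of $L$, reversing degrees. Completeness then says that the arrows induce bijections $e_iM\to\prod_{s(\alpha)=i}e_{t(\alpha)}M$. Let $\A$ be the abelian category of discrete, respectively complete, modules.

Let $x=\cdots\alpha_2\alpha_1$ be an infinite path through the vertices $v_0,v_1,\dots$. The \emph{stalk} of a graded module $M$ at $x$ is
$$M_x=\colim\big(e_{v_0}M\stackrel{\alpha_1}\longrightarrow e_{v_1}M\stackrel{\alpha_2}\longrightarrow\cdots\big).$$
This is an exact functor that commutes with colimits. If $M\in\A$, each nonzero element of $M$ has nonzero product with some arrow. Hence
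\begin{equation}\label{eq:stalk}
M\in\A,\ e_iM\neq0\quad\Longrightarrow\quad M_x\neq0\text{ for some $x$ starting at $i$.}
\end{equation}
In particular, the modules in $\A$ vanish at the vertices that are not live. Deleting these vertices changes neither the complexes $P(M)$ and $I(M)$ nor the quiver $\Qf$. By Lemma \ref{lem:min} and Theorem \ref{thm:Leavitt}, it does not change $\T$.

We may therefore assume that $Q$ has no sinks. The vertex set $V$ of $\Qf$ then consists of the vertices from which no infinite emitter can be reached. A path that enters $V$ stays in $V$.

Let $C$ have as a basis the pairs $(x,n)$, of degree $n$, where $x$ is an infinite path and $n\in\Z$. We place $(x,n)$ at the starting vertex of $x$. The rule $\alpha^*(x,n)=(x\alpha,n-1)$ makes $C$ a discrete module; it is a graded form of the modules in \cite{Ch15}. We have $C(1)\simeq C$, and $C$ is faithful by the graded uniqueness theorem.

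For an infinite emitter $j$, put $S_j=Le_j/\bigoplus_{s(\alpha)=j}L\alpha$. A module $M$ is complete if and only if $\Hom(-,M)$ and $\Ext^1(-,M)$ vanish on all shifts of the $S_j$. The module $S_j$ is spanned by the $p^*$ with $t(p)=j$. It follows that any nonzero homogeneous element generates it, that its stalks vanish, and that $e_iS_j=0$ for $i\in V$.

The transfinite extensions of shifts of the $S_j$ thus form a localizing subcategory $\mathcal N$ of the graded modules. By Eklof's lemma, the complete modules are exactly the $\mathcal N$-closed ones. By \cite[Chapitre III]{Ga}, they form a Grothendieck category, and its inclusion has an exact left adjoint $\pi$ whose unit has kernel and cokernel in $\mathcal N$. In the discrete case we let $\pi$ be the identity functor on graded modules. In both cases
\begin{equation}\label{eq:pi}
(\pi M)_x=M_x,\qquad e_i\pi M=e_iM\quad(i\in V).
\end{equation}
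By \eqref{eq:hom}, the unit $M\to\pi M$ induces a bijection on morphisms to objects of $\T$. So for $N_\lambda\in\A$, the module $\pi(\bigoplus N_\lambda)$ is the coproduct both in $\A$ and in $\T$.

\subsection{The compact objects}
An object of $\A$ is \emph{finitely generated} if it is not a directed union, in $\A$, of proper subobjects.

\begin{lem}\label{lem:proj}
Let $M\in\A$ be compact in $\T$. Then $M$ is finitely generated in $\A$, and it is a summand of $\pi F$ for a finite direct sum $F$ of shifts of modules $Le_i$. In particular, $M$ is projective in $\A$.
\end{lem}

\begin{proof}
By \eqref{eq:hom}, the functors $\Hom(M,-)$ and $\Ext^1(M,-)$ commute with coproducts in $\A$. The second is right exact on $\A$ by Theorem \ref{thm:Leavitt}, so it commutes with all colimits.

Let $(N_\lambda)$ be a directed system in $\A$. The epimorphisms $\coprod_{\mu\leq\lambda}N_\mu\to N_\lambda$ give a directed system of short exact sequences. The colimit of the middle terms is $\coprod_\mu N_\mu$, and $\Hom(M,-)$ preserves it. By the four lemma,
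$$\colim\Hom(M,N_\lambda)\longrightarrow\Hom(M,\colim N_\lambda)$$
is surjective. In particular, $M$ is finitely generated.

In the complete case, write the module $M$ as a directed colimit of finitely presented graded modules $F_\lambda$. These are projective. Since $M=\colim\pi F_\lambda$ in $\A$, the identity of $M$ factors through some $\pi F_\lambda$.

In the discrete case, $M$ is a finitely generated module. Take an exact sequence $0\to K\to F\to M\to0$ with $F$ as in the statement. The long exact sequence shows that $\Hom(K,-)$ commutes with direct sums of discrete modules. By Theorem \ref{thm:Leavitt}, $K$ is a summand of a direct sum $\bigoplus F_\mu$ of shifts of modules $Le_i$.

Whenever $K\to F_\mu$ is nonzero, faithfulness of $C$ provides a map $F_\mu\to C$ with nonzero composite. Together these define a map $K\to\bigoplus_\mu C$, which can have only finitely many nonzero components. So $K$ is a summand of a finite sum of the $F_\mu$. Hence $M$ is finitely presented, and thus projective.
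\end{proof}

\begin{lem}\label{lem:supp}
Let $M\in\A$ be compact in $\T$. If $M_x\neq0$, then $x$ meets $V$.
\end{lem}

\begin{proof}
We suppress degree shifts. By Lemma \ref{lem:proj}, some map $g\colon M\to\pi(Le_i)$ is nonzero on stalks at $x$. By \eqref{eq:pi}, for large $n$ the image of $g$ contains the class of a homogeneous element $a\in e_{v_n}Le_i$ that is nonzero in the stalk.

Multiplying $p^*q$ on the left by a long path gives a path or zero. So, after enlarging $n$, the element $a$ is a nonzero linear combination of paths of equal length. If $r$ is one of them, then $ar^*$ is a nonzero multiple of $e_v$, where $v=v_n$. Composing $g$ with right multiplication by $r^*$, we get an epimorphism $M\to\pi(Le_v)$. Thus $\pi(Le_v)$ is a finitely generated object of $\A$.

Fix $l$, and let $p$ run through the paths of length $l$ starting at $v$. The functor $\pi$ inverts the inclusion $\bigoplus_pLp\subseteq Le_v$. In the discrete case this holds because $Le_v$ is discrete. In the complete case it holds because $e_vN\simeq\prod_pe_{t(p)}N$ for every complete $N$. Each $Lp$ has a nonzero stalk, so $\pi(Lp)\neq0$. Hence there are only finitely many $p$, and $v\in V$.
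\end{proof}

\begin{thm}\label{thm:compact}
Let $Q$ be any quiver. Put $L'=L(\Qf)$ in the discrete case and $L'=L(\Qf)^\op$ in the complete case. The compact objects of $\T$ form a category equivalent to $\perf(L')$, and they generate a localizing subcategory equivalent to $\D(L')$. This subcategory is $\T$ if and only if every infinite path meets $\Qf$.
\end{thm}

\begin{proof}
As explained above, we may assume that $Q$ has no sinks. Let $h$ be the formal sum of the $e_i$ with $i\in V$. The natural map $L(\Qf)\to hLh$ is surjective, and it is injective by the graded uniqueness theorem. By \eqref{eq:pi}, multiplication by $h$ is a triangle functor $\T\to\D(L')$ that preserves coproducts.

For $i\in V$ put $P_i=\pi(Le_i)$. It belongs to $\A$. In the discrete case this is because a path $q$ starting in $V$ is a finite sum $\sum\alpha^*\alpha q$. For $N\in\A$ we have $\Hom_\T(P_i,N)=e_iN^0$, so $P_i$ is compact. Multiplication by $h$ sends the $P_i$ to the standard compact generators of $\D(L')$, and it is fully faithful on their shifts. By \cite[Lemma 4.2]{Ke}, it induces equivalences
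$${\rm Loc}\langle P_i\mid i\in V\rangle\simeq\D(L'),\qquad {\rm thick}\langle P_i\mid i\in V\rangle\simeq\perf(L').$$

Let $M\in\A$ be compact, and let $M'$ be the subobject generated by $hM$. The stalks of $M/M'$ vanish at paths meeting $V$ because $h(M/M')=0$. They vanish at the other paths by Lemma \ref{lem:supp}. So $M=M'$ by \eqref{eq:stalk}. By Lemma \ref{lem:proj}, $M$ is then a summand of a finite sum of shifts of the $P_i$. This proves the first assertion.

The $P_i$ generate $\T$ if and only if no nonzero $N\in\A$ satisfies $hN=0$. If every infinite path meets $V$, such an $N$ has no nonzero stalk, so it is zero. Otherwise, the pairs $(x,n)$ with $x$ avoiding $V$ span a nonzero submodule $C'\subseteq C$ with $hC'=0$. By \eqref{eq:stalk} and \eqref{eq:pi}, the object $N=\pi C'$ is nonzero and $hN=0$.
\end{proof}

\section{Gorenstein projective modules do not suffice}

In this section we prove (IV). For any ring $\Lambda$, consider the functor
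\begin{equation}\label{eq:detect}
P\longmapsto\bigoplus_{N}\bigoplus_{i\in\Z}H^i(N\otimes_\Lambda P)
\end{equation}
on totally acyclic complexes of projective modules, where $N$ runs through representatives of the finitely presented right modules. It is homological and preserves coproducts. By Lemma \ref{lem:known}(1), it kills no nonzero object of $\GP{\Lambda}$. We construct a homotopy category that has no functor with these three properties.

We need a vanishing result of a known type; compare \cite{Ho,KT}. Rings of cardinality $\aleph_\omega$ are used for a different question on Gorenstein injective modules in \cite{DH}.

\begin{lem}\label{lem:group}
Let $G$ be an abelian group of cardinality at least $\aleph_n$, and let $F$ be a free $kG$-module. Then $H^i(G,F)=0$ for $i\leq n$.
\end{lem}

\begin{proof}
The case $n=0$ is clear. For $n\geq1$, choose a subgroup $G'$ of cardinality $\aleph_{n-1}$. By induction and the Hochschild--Serre spectral sequence, $H^i(G,F)=0$ for $i<n$ and $H^n(G,F)=H^n(G',F)^G$. As $G$ is abelian, it acts here through its action on $F$.

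Write $F=kG\otimes_kS$. A cocycle on $G'$ takes its values in $F'=kG''\otimes_kS$ for some subgroup $G''\supseteq G'$ of cardinality $\aleph_{n-1}$. The other cosets of $G''$ give a $G'$-stable complement $F''$ of $F'$. An element outside $G''$ maps $H^n(G',F')$ into $H^n(G',F'')$. So every invariant class is zero.
\end{proof}

Let $G$ be an elementary abelian $\ell$-group of cardinality $\aleph_\omega$, where the prime $\ell$ is invertible in $k$. The algebras $R_n=(kG)^{\otimes n}$ are commutative and von Neumann regular. We regard $R_n$-modules as $R_{n+1}$-modules on which the last copy of $G$ acts trivially, and $(-)^G$ denotes invariants under that copy.

Define $\Gamma$, with idempotents $\varepsilon_n$ for $n\geq0$, by
$$\varepsilon_n\Gamma\varepsilon_n=R_n,\qquad \varepsilon_n\Gamma\varepsilon_{n+1}={}_{R_n}(R_n)_{R_{n+1}},$$
with all other components zero. A right $\Gamma$-module is a sequence $N_0\to N_1\to\cdots$, where $N_n$ is an $R_n$-module, $N_n\to N_{n+1}$ is $R_{n+1}$-linear, and consecutive maps compose to zero. Let $A=\Gamma\oplus k1$ be the unitalization. It is a trivial extension of a commutative von Neumann regular algebra.

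\begin{thm}\label{thm:counter}
The category $\KI{A^\op}$ has a nonzero object that is annihilated by every coproduct-preserving homological functor to abelian groups.
\end{thm}

\begin{proof}
\emph{Step 1: some adjoint functors.} Over a unital ring, the acyclic complexes of injective modules form the right half of a complete cotorsion pair in the category of complexes \cite{Gi08,Be}. Hence the inclusion of $\KI{A^\op}$ in the homotopy category of all complexes has a left adjoint $\lambda$. In particular, $\KI{A^\op}$ has coproducts. The functor $\lambda$ sends short exact sequences of modules to triangles, and it kills flat modules by Lemma \ref{lem:known}(2).

For a complex $Y$ of $R_n$-modules, let $Y\langle n\rangle$ be the complex of $A$-modules concentrated in layer $n$. Put $F_n(Y)=\lambda(Y\langle n\rangle)$. Since all $R_n$-modules are flat, Lemma \ref{lem:known}(2) shows that acyclic complexes of injective $R_n$-modules are contractible. So every complex of injective $R_n$-modules is homotopically injective, and
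\begin{equation}\label{eq:adj}
\Hom(F_n(Y),I)\simeq\Hom_{\D(R_n)}(Y,\Hom_A(R_n\langle n\rangle,I))
\end{equation}
for $I\in\KI{A^\op}$. Thus $F_n$ is a coproduct-preserving triangle functor on $\D(R_n)$.

For an $R_n$-module $Y$, the exact sequence
$$0\longrightarrow Y\langle n+1\rangle\longrightarrow Y\otimes_{R_n}\varepsilon_nA\longrightarrow Y\langle n\rangle\longrightarrow0$$
has a flat middle term. So $F_n(Y)\simeq F_{n+1}(Y)[1]$.

\emph{Step 2: the object.} Let $\mathfrak a$ be the augmentation ideal of $kG$, and let $Z_n$ be the $R_n$-module $\mathfrak a^{\otimes n}$. The exact sequence
\begin{equation}\label{eq:xi}
0\longrightarrow Z_{n+1}\longrightarrow Z_n\otimes_kkG\longrightarrow Z_n\longrightarrow0
\end{equation}
defines a morphism $\xi_n\colon Z_n\to Z_{n+1}[1]$ in $\D(R_{n+1})$. Put $X_n=F_n(Z_n)[2n]$, and let
$$\varphi_n\colon X_n\simeq F_{n+1}(Z_n)[2n+1]\longrightarrow X_{n+1}$$
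be induced by $\xi_n$. Let $X$ be the homotopy colimit of this sequence.

Perfect complexes over $R_{n+1}$ are sums of shifted projective modules. So $\xi_n$ is phantom, that is, its composite with any map from a compact object vanishes. A coproduct-preserving homological functor from a compactly generated category to abelian groups kills phantom maps \cite[Section 2]{Kr00}. Therefore any such functor on $\KI{A^\op}$ kills all shifts of the $\varphi_n$, and so it kills $X$. It remains to prove that $X\neq0$.

\emph{Step 3: a test complex.} Let $I_n$ be an injective resolution of $Z_n$ over $R_n$. Then $I_{n+1}^G$ is a complex of injective $R_n$-modules with cohomology $H^*(G,Z_{n+1})$. Lemma \ref{lem:group} gives $H^*(G,Z_n\otimes kG)=0$. Trivial $kG$-modules are injective, because $k$ is flat over $kG$. By \eqref{eq:xi}, the cohomology of $I_{n+1}^G$ is therefore $Z_n$, concentrated in degree $1$.

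Choose quasi-isomorphisms $I_{n+1}^G[2n+1]\to I_n[2n]$, and let
$$C_n=I_n[2n]\oplus I_{n+1}^G[2n+2]$$
be their cones. Define chain maps $C_n\to C_{n+1}$ by projecting to $I_{n+1}^G[2n+2]$ and including this in $I_{n+1}[2n+2]$. We obtain an acyclic complex $(C_n)_{n\geq0}$ of $\Gamma$-modules. Without its differential it is the product of the graded modules $\Hom_{R_n}(\Gamma\varepsilon_n,I_n[2n])$, so its components are injective.

As in the proof of Lemma \ref{lem:known}, $I=\prod_nC_n$ is an object of $\KI{A^\op}$. The complex $\Hom_A(R_n\langle n\rangle,I)$ is the kernel of $C_n\to C_{n+1}$, which is $I_n[2n]$.

\emph{Step 4: a nonzero map $X\to I$.} By \eqref{eq:adj}, we have $\Hom(X_0,I)=k$, and $\Hom(\varphi_n,I)$ is identified with
$$\End_{R_{n+1}}(Z_{n+1})\longrightarrow\Ext^1_{R_{n+1}}(Z_n,Z_{n+1}),\qquad f\longmapsto f[1]\circ\xi_n.$$
We claim that this map is surjective. The $G$-invariants of an injective resolution of $Z_n\otimes kG$ form an acyclic, and hence contractible, complex of injective $R_n$-modules. So $\Ext^*_{R_{n+1}}(Z_n,Z_n\otimes kG)=0$. By \eqref{eq:xi}, each element of the target is $\xi_n\circ g$ for some $g\in\End_{R_n}(Z_n)$. By naturality of \eqref{eq:xi}, it equals $(g\otimes1_{\mathfrak a})[1]\circ\xi_n$. This proves the claim.

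Hence $\lim_n\Hom(X_n,I)\neq0$. Since $\Hom(X,I)$ maps onto this limit, $X$ is nonzero.
\end{proof}

\section{Proof of Main Theorem}

We now collect the results of the preceding sections.

\begin{proof}[Proof of Main Theorem]
Part (I) is Theorem \ref{thm:rings}.

For (II), write $B(Q)=kQ^\op/J^2$, so that $B(Q)^\op=kQ/J^2$. The first equivalence in each line is Theorem \ref{thm:Leavitt}. The algebra $B(Q^\sharp)$ is triangular over $B(Q)$, with layer $n\geq1$ formed by the vertices $i_n$ of the heads. Lemma \ref{lem:tri} and Proposition \ref{prop:Lambda} give
$$\KP{B(Q)}\simeq\KP{B(Q^\sharp)}\simeq\KP{\Lambda^-(Q^\sharp)},$$
and likewise for injective right modules. The quiver $Q^\sharp$ has no sources. By Propositions \ref{prop:LambdaIF} and \ref{prop:IF}, the last categories in these two chains are $\GP{\Lambda^-(Q^\sharp)}$ and $\GI{\Lambda^-(Q^\sharp)^\op}$. The involution identifies $\Lambda^-(Q^\sharp)^\op$ with $\Lambda^+(Q^\sharp)$.

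Part (III) is Theorem \ref{thm:compact}.

For (IV), take the opposite of the algebra in Theorem \ref{thm:counter}. A triangle equivalence with $\GP{\Lambda}$, followed by the functor \eqref{eq:detect}, would contradict that theorem.
\end{proof}

If every vertex emits finitely many arrows, then $\Qf$ contains all live vertices, and the condition in (III) holds. We end with two examples having infinite emitters.

\begin{exm}
(1) Let $Q$ have one vertex and infinitely many loops. Then $\Qf$ is empty. The categories in (II) are nonzero, but they have no nonzero compact object.

(2) Let $Q$ have vertices $0$ and $1$, one loop at each, and infinitely many arrows from $0$ to $1$. Then $\Qf$ is the loop at $1$. In both categories the compact objects form $\perf(k[t,t^{-1}])$, with $t$ of degree one, and they do not generate. If either loop is deleted, then $\Qf$ is the remaining loop, and both categories are equivalent to $\D(k[t,t^{-1}])$.
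\end{exm}

\end{document}
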